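\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\oc}{\sec^\perp}
\newcommand{\h}{\mathcal{H}}
\newcommand{\gr}{Gr_2TM}

\newtheorem*{thm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\title[A short proof of positive biorthogonal curvature]{A short proof of positive biorthogonal curvature on $S^2\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bettiol's theorem that the product metric on $S^2\times S^2$ can be approximated by metrics for which two planes at the same point have positive average sectional curvature whenever they are at least a prescribed distance apart. The metrics are given by a closed formula. All curvature computations take place in the product $S^2\times S^2\times\SO(3)$, and they use only O'Neill's inequality and the formula for a conformal change.
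\end{abstract}

\maketitle

\section{Introduction}

Given a Riemannian $4$-manifold $(M,g)$ and a tangent plane $\sigma$ with orthogonal complement $\sigma^\perp$, the \emph{biorthogonal curvature} of $\sigma$ is
\begin{equation*}
\oc_g(\sigma):=\tfrac12\big(\sec_g(\sigma)+\sec_g(\sigma^\perp)\big).
\end{equation*}
For the product $g_0$ of unit round metrics on $M=S^2\times S^2$, it vanishes on every plane spanned by one vector from each factor. Bettiol~\cite{bettiol} showed that an arbitrarily small perturbation of $g_0$ makes it positive, and that orthogonality can be relaxed to separation by any fixed amount. To state this, fix a distance inducing the usual topology on the bundle $\gr$ of tangent planes. For $\theta>0$ and $\sigma\subset T_xM$, set
\begin{equation*}
\sec^\theta_g(\sigma):=\min\Big\{\tfrac12\big(\sec_g(\sigma)+\sec_g(\sigma')\big):\sigma'\subset T_xM,\ \dist(\sigma,\sigma')\geq\theta\Big\},
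\end{equation*}
with $\min\emptyset=+\infty$. This note gives a short proof of his result.

\begin{thm}[Bettiol]
Let $\theta>0$ and $k\geq0$. Every $C^k$-neighborhood of the product metric $g_0$ on $S^2\times S^2$ contains a metric $g$ with $\sec^\theta_g>0$ and $\oc_g>0$.
\end{thm}

The metrics can be written down at once. View $S^2$ as the unit sphere of $\R^3$, and use $g_0$ to identify covectors at $(p,q)\in M$ with pairs $(X,Y)$, where $X\perp p$ and $Y\perp q$. For $s,t\geq0$, let $g_{s,t}$ be the metric whose squared norm \emph{on covectors} is
\begin{equation}\label{eq:metric}
e^{2s|p\times q|^2}\Big(|X|^2+|Y|^2+t\,|p\times X+q\times Y|^2\Big).
\end{equation}
We prove that, for any $t>0$, the metric $g_{s,t}$ has both properties once $s>0$ is small enough.

The proof in \cite{bettiol} has two steps. The first is the Cheeger deformation~\cite{cheeger} of $g_0$ by the diagonal action of $\SO(3)$, which is our $g_{0,t}$. Its flat planes are obtained from M\"uter's third-order analysis of the curvature of reparametrized planes \cite{mueter,ziller}. The second is a conformal deformation, built from cut-off squared distance functions of $g_{0,t}$ and controlled by Strake's first variation formula~\cite{strake}. More recently, Brendle and Hung~\cite{bh} answered Hopf's question by constructing a metric with $\sec>0$ on $S^2\times S^2$; see also \cite{fw,lp}. Burago and Qiu~\cite{bq} obtained such metrics arbitrarily close to $g_0$. Their result implies the Theorem, but it requires a much longer third-order perturbation argument. Chen and Zhang~\cite{cz} gave a different construction of metrics with $\oc>0$ on $S^2\times S^2$, which collapses a factor and treats orthogonal pairs only.

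We keep Bettiol's plan of following a Cheeger deformation by a conformal change, but carry out both steps on the product $S^2\times S^2\times\SO(3)$, and pass to the quotient only at the end. The map $p\times q$ then does all the work. Where it is nonzero, it determines the only horizontal plane that can be flat. Where it vanishes, the Hessian of $|p\times q|^2$ is a sum of squares, with positive trace on every flat horizontal plane. Thus we need neither M\"uter's analysis nor Strake's formula, and there are no reparametrizations, distance functions, tubular neighborhoods or cutoffs.

Two ingredients have further precedents. Locating flat planes in the total space of a submersion is a standard method for biquotients, going back to Eschenburg~\cite{eschenburg}. For the submersion used here it appears in Fang and Wu~\cite[Lemma~1.1]{fw}, and Proposition~\ref{prop:flat} is that argument. An explicit polynomial conformal factor is used, for other metrics, in \cite{cz}.

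Section~\ref{sec:first} describes the submersion and its flat horizontal planes. Section~\ref{sec:second} treats the conformal factor and completes the proof, and Section~\ref{sec:remarks} contains two remarks on the resulting metrics.

\section{First step: horizontal planes in a product}\label{sec:first}

\subsection{The submersion}
Identify $z\in\R^3$ with the element $v\mapsto z\times v$ of $\mathfrak{so}(3)$. The Euclidean inner product then defines a bi-invariant metric $Q$ on $\SO(3)$, of constant positive curvature. Fix $t>0$, and set
\begin{equation*}
N:=S^2\times S^2\times\SO(3),\qquad \hat g:=g_0+\tfrac1tQ,\qquad f(p,q,A):=|p\times q|^2.
\end{equation*}
The fibers of the map
\begin{equation*}
\pi\colon N\to M,\qquad \pi(p,q,A)=(Ap,Aq),
\end{equation*}
are the orbits of the free action $B\cdot(p,q,A)=(Bp,Bq,AB^{-1})$ of $\SO(3)$, which preserves $\hat g$ and $f$. Hence, for each $s\geq0$, there is a unique metric on $M$ for which $\pi$ is a Riemannian submersion from $(N,e^{-2sf}\hat g)$.

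This metric is $g_{s,t}$. Indeed, at $(p,q,I)$ we have
\begin{equation*}
\dd\pi(X',Y',z)=(X'+z\times p,\;Y'+z\times q),
\end{equation*}
so the covector $(X,Y)$ pulls back to the covector $(X,Y,p\times X+q\times Y)$. The squared norm of the latter with respect to $e^{-2sf}\hat g$ is \eqref{eq:metric}, and pullback by a Riemannian submersion preserves the norms of covectors.

The horizontal vectors are the metric duals of these pullbacks. So the horizontal space at $(p,q,I)$ is, for every $s$,
\begin{equation}\label{eq:hor}
\h_{(p,q)}=\big\{\big(X,\,Y,\,t(p\times X+q\times Y)\big):X\perp p,\ Y\perp q\big\}.
\end{equation}
For a plane $\sigma\subset T_{(p,q)}M$, let $\hat\sigma\subset\h_{(p,q)}$ be the plane that $\dd\pi$ maps onto $\sigma$. It depends continuously on $\sigma\in\gr$ and does not depend on $s$.

\subsection{Flat horizontal planes}
Being a product of positively curved manifolds, $(N,\hat g)$ has $\sec_{\hat g}\geq0$.

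\begin{proposition}\label{prop:flat}
If a plane $P\subset\h_{(p,q)}$ has $\sec_{\hat g}(P)=0$, then
\begin{equation}\label{eq:flat}
P=\spa\big\{(n\times p,\,0,\,tn),\ (0,\,n\times q,\,tn)\big\}
\end{equation}
for a unit vector $n$ orthogonal to $p$ and $q$. In particular, if $p\times q\neq0$, there is at most one such plane.
\end{proposition}

\begin{proof}
The curvature tensor of a product is the sum of those of its factors. As the three factors are positively curved, the projection of $P$ to each of them has dimension at most one. By \eqref{eq:hor}, $P$ projects injectively to $T_pS^2\oplus T_qS^2$. Its image is a plane contained in a sum of two lines, so it equals $\R X\oplus\R Y$ for unit vectors $X\perp p$ and $Y\perp q$. Thus $P$ is spanned by $(X,0,t\,p\times X)$ and $(0,Y,t\,q\times Y)$.

The third projection now shows that the unit vectors $p\times X$ and $q\times Y$ are parallel. Changing the sign of $Y$ if necessary, they are the same vector $n$, and then $X=n\times p$ and $Y=n\times q$. If $p\times q\neq0$, then $n=\pm\,p\times q/|p\times q|$, and both signs give the same plane.
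\end{proof}

\section{Second step: the conformal factor}\label{sec:second}

In this section, gradients, Hessians and traces are taken with respect to $\hat g$. For a plane $P$ tangent to $N$, we write $\tr_P\hess f$ for the trace of the restriction of $\hess f$ to $P$.

\begin{proposition}\label{prop:hess}
If $P_1,P_2\subset\h_{(p,q)}$ are distinct planes with $\sec_{\hat g}(P_1)=\sec_{\hat g}(P_2)=0$, then $\tr_{P_i}\hess f>0$ for $i=1,2$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:flat}, $p\times q=0$, that is, $q=\pm p$. So $f$ is the squared norm of a map that vanishes at $(p,q,I)$. Differentiating twice along the geodesic with initial velocity $V=(X,Y,z)$ gives
\begin{equation*}
\hess f(V,V)=2\,|X\times q+p\times Y|^2\geq0.
\end{equation*}
By \eqref{eq:flat}, each $P_i$ contains a vector $V=(n\times p,0,tn)$, for which this equals $2|(n\times p)\times p|^2=2$. A nonzero positive semidefinite form has positive trace.
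\end{proof}

We now use two classical facts. The first is O'Neill's inequality~\cite{oneill}: under a Riemannian submersion, the sectional curvature of a plane in the base is at least that of any of its horizontal lifts. The second is the formula for a conformal change \cite[Theorem~1.159]{besse}: for a smooth function $u$ and a tangent plane $P$,
\begin{equation*}
e^{2u}\sec_{e^{2u}\hat g}(P)=\sec_{\hat g}(P)-\tr_P\hess u-\big\|(\nabla u)^\perp\big\|^2_{\hat g},
\end{equation*}
where $(\nabla u)^\perp$ is the component of $\nabla u$ orthogonal to $P$. Take $u=-sf$, and let $C:=\max_N\|\nabla f\|_{\hat g}^2>0$. Together, the two facts give, for every plane $\sigma\subset T_{(p,q)}M$,
\begin{equation}\label{eq:main}
e^{-2s|p\times q|^2}\sec_{g_{s,t}}(\sigma)\ \geq\ \sec_{\hat g}(\hat\sigma)+s\,\tr_{\hat\sigma}\hess f-Cs^2.
\end{equation}

\begin{proposition}\label{prop:pairs}
Let $t>0$, and let $K\subset\gr\times\gr$ be a compact set of pairs of distinct planes with a common base point. There is $s_*>0$ such that
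\begin{equation*}
\sec_{g_{s,t}}(\sigma_1)+\sec_{g_{s,t}}(\sigma_2)>0\qquad\text{for all }(\sigma_1,\sigma_2)\in K\text{ and }0<s<s_*.
\end{equation*}
\end{proposition}

\begin{proof}
Consider the continuous functions on $K$ given by
\begin{equation*}
a:=\sec_{\hat g}(\hat\sigma_1)+\sec_{\hat g}(\hat\sigma_2),\qquad b:=\tr_{\hat\sigma_1}\hess f+\tr_{\hat\sigma_2}\hess f.
\end{equation*}
We have $a\geq0$, and $b>0$ wherever $a=0$, by Proposition~\ref{prop:hess}. Hence the open sets $\{\lambda a+b>0\}$ increase with $\lambda>0$ and cover $K$. By compactness, there are $\lambda,c>0$ with $\lambda a+b\geq c$ on $K$. For $0<s<1/\lambda$, adding \eqref{eq:main} for $\sigma_1$ and $\sigma_2$ yields
\begin{align*}
e^{-2s|p\times q|^2}\big(\sec_{g_{s,t}}(\sigma_1)+\sec_{g_{s,t}}(\sigma_2)\big)&\geq a+sb-2Cs^2\\
&\geq s(\lambda a+b)-2Cs^2\geq s(c-2Cs).
\end{align*}
So we may take $s_*=\min\{1/\lambda,\,c/(2C)\}$.
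\end{proof}

\begin{proof}[Proof of the Theorem]
The expression \eqref{eq:metric} is smooth in all its variables, and $g_{0,0}=g_0$. So there is $\delta>0$ such that $g_{s,t}$ lies in the given $C^k$-neighborhood whenever $0\leq s,t<\delta$. Fix $0<t<\delta$. The metrics $g_{s,t}$ are all conformal to $g_{0,t}$, so $\sigma^\perp$ does not depend on $s$. Let $K$ consist of all pairs of planes with a common base point and at distance at least $\theta$, together with all pairs $(\sigma,\sigma^\perp)$. This is a compact set of pairs of distinct planes. By Proposition~\ref{prop:pairs}, the metric $g=g_{s,t}$ has the required properties for every $0<s<\min\{\delta,s_*\}$.
\end{proof}

\section{Remarks on the metrics}\label{sec:remarks}

The following additional conclusions of \cite{bettiol} can be read off from \eqref{eq:metric}.

\subsection{Convergence and Ricci curvature}
Keeping $t$ fixed and choosing $s=s(\theta)\to0$, we obtain metrics with $\sec^\theta>0$ that converge smoothly to $g_{0,t}$ as $\theta\to0$. Letting $t$ tend to $0$ as well, we can make them converge to $g_0$. Since $g_0$ has positive Ricci curvature, so does $g_{s,t}$ for all small $s$ and $t$.

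\subsection{The quotient $\R P^2\times\R P^2$}
The expression \eqref{eq:metric} is unchanged by $(p,X)\mapsto(-p,-X)$ and by $(q,Y)\mapsto(-q,-Y)$, so $g_{s,t}$ descends to $\R P^2\times\R P^2$. A compact set of pairs of distinct planes with a common base point in the quotient lifts to a set of the same kind in $S^2\times S^2$. By Proposition~\ref{prop:pairs}, the Theorem therefore also holds for $\R P^2\times\R P^2$. This version cannot be obtained from metrics with $\sec>0$: the fundamental group is $\Z_2\oplus\Z_2$, so Synge's theorem excludes them.

\end{document}
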